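# Exponentially accurate approach to the Coulomb problem on a cylinder

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the exact binding energy $E_B$ of two opposite charges on a cylinder of radius $R$, as a function of the curvature $C=a_0/R$. We prove that $E_B$ increases strictly with $C$ at every curvature. For $C\le1$ we enclose it between explicit bounds, which put its excess over the planar value at $C=1$ between 0.39% and 0.48%. We then obtain the small-curvature behavior beyond all orders. In Hartree units,

$$E_B=2+\frac{C^2}{128}+\frac{6065-600\pi^2}{2^{20}}C^4+\dots+\frac{64\sqrt2}{\pi\sqrt C}\,e^{-4\pi/C}\,(1-\gamma C+\dots),$$

where $\gamma\approx0.0983$ is given in closed form. When the power series is stopped at order $8\pi/C$, it and the tunnelling term reproduce $E_B$ to $O(e^{-b/C})$ for every $b<8\pi$. The tunnelling term also gives the Aharonov–Bohm oscillation of a donor on a tube.

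## I. Introduction

The hydrogen atom can be solved in closed form in space and in a plane. On a line, the same attraction binds infinitely strongly. A cylinder connects the last two cases, and it is the simplest model of a donor or an exciton in a nanotube. Its Schrödinger equation does not separate, so the passage between the two limits must be found by other means.

Kostov, Cole and Mahan [1] treated this problem with numerically optimized trial functions (see also [2]). They observed that the binding grows monotonically with curvature and is about 1% above the planar value at $C=1$. They also derived the first-order correction $C^2/128$, without an error estimate. Pedersen [3] applied the variational method to excitons in carbon nanotubes. The later rigorous work of Cornean, Duclos, Pedersen and Ricaud [4,5] concerns thin cylinders, where the low spectrum reduces to that of a solvable one-dimensional operator. We know of no rigorous result on monotonicity or on wide cylinders.

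On a wide cylinder two effects must be separated. The chord is shorter than the arc, which gives powers of $C$. One charge can also travel around the cylinder and return to the other, which gives an exponentially small term. The second effect produces Aharonov–Bohm oscillations, which are known from ring models [6] and have been computed numerically for tubes [7]. It resembles the exchange splitting of $\mathrm H_2^+$, which is given by Herring's surface integral [8] and whose relation to the $1/R$ series was established using separability [9]. General rigorous tunnelling methods are due to Harrell and to Helffer and Sjöstrand [10]. Exponential accuracy through optimal truncation is known for analytic semiclassical wells [11].

The aim of this paper is to prove the monotonic trend, to bound $E_B$ from both sides, and to determine both effects with controlled errors. We borrow the surface integral and the quasimode method from [8,10]. The additional ingredient is an explicit domain of analyticity of the chordal potential in the curvature. It makes the error of the truncated series much smaller than the tunnelling term.

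## II. Analysis

We take $\mu e^4/\hbar^2$ and $a_0=\hbar^2/\mu e^2$ as units, where $\mu$ is the reduced mass. Thus $C=1/R$. With the axial coordinate $z$ and the arc coordinate $y$, the Hamiltonian is

$$H=-\tfrac12\Delta-V,\qquad V=(z^2+p^2)^{-1/2},\qquad p=2R\sin(y/2R).\tag{1}$$

It is defined by its quadratic form, with the condition $\Psi(z,y+2\pi R)=e^{i\theta}\Psi(z,y)$. The phase $\theta$ will represent a magnetic flux. We write $-E_B(R,\theta)$ for the bottom of the spectrum. When $\theta$ is not displayed it is zero, as in [1]. The essential spectrum is then $[0,\infty)$ [5], and the ground state is unique and positive [12].

We shall prove three results.

**Result 1.** For all $0<C<C'$,

$$E_B(C)<E_B(C')\le (C'/C)\,E_B(C).\tag{2}$$

**Result 2.** For $0<C\le1$,

$$\frac{C^4}{14000}\le E_B-2-\frac{C^2}{128}\le\frac{C^4}{600}.\tag{3}$$

**Result 3.** Put $t(R)=\frac14[E_B(R,0)-E_B(R,\pi)]$. There are real numbers $e_k$ with the following property. For each $b$ with $0<b<8\pi$ there are $K$ and $R_0$ such that $|e_k|\le K(2k)!\,b^{-2k}$ and

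$$\Big|E_B(R,\theta)-\sum_{k=0}^N e_kC^{2k}-2t(R)\cos\theta\Big|\le K\frac{(2N+2)!}{(bR)^{2N+2}}\tag{4}$$

for all $R\ge R_0$, all $N\ge0$ and all $\theta$. Moreover,

$$e_0=2,\qquad e_1=\frac1{128},\qquad e_2=\frac{6065-600\pi^2}{2^{20}},\tag{5}$$

$$t(R)=\frac{32\sqrt2}{\pi}\sqrt R\,e^{-4\pi R}\Big[1-\frac\gamma R+O\Big(\frac{\ln R}{R^2}\Big)\Big],\qquad \gamma=\frac{7\zeta(3)-1}{32\pi}+\frac{\pi}{128}.\tag{6}$$

Take $N=\lfloor4\pi R\rfloor$ and let $b$ approach $8\pi$. Stirling's formula then shows that the left side of Eq. (4) is $O(e^{-b'R})$ for every $b'<8\pi$. This is nearly the square of the tunnelling term.

**Planar quantities.** We use polar coordinates $z=\rho\cos\omega$, $y=\rho\sin\omega$, and put $s=\sin\omega$. The operator $H_0=-\frac12\Delta-1/\rho$ has the ground state $\psi=\sqrt{8/\pi}\,e^{-2\rho}$ with energy $-2$. Its next level is $-2/9$. With $\langle f\rangle=\int f\psi^2$,

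$$\langle\rho^j s^{2k}\rangle=\frac{(j+1)!}{4^{j+k}}\binom{2k}{k}.$$

The perturbation $W=V-1/\rho\ge0$ has the expansion $C^2W_1+C^4W_2+\dots$, where

$$W_1=\frac{\rho s^4}{24},\quad W_2=\rho^3\Big(\frac{s^8}{384}-\frac{s^6}{720}\Big),\quad \langle W_1\rangle=\frac1{128},\quad\langle W_2\rangle=\frac{41}{393216}.\tag{7}$$

We use Temple's inequality [12] in the following form. Suppose a self-adjoint operator $T$ has at most one level below $\beta$. Let $u$ be a unit vector in its domain with $\bar E=(u,Tu)<\beta$. Then, for any real $c$,

$$\bar E-\frac{\|(T-c)u\|^2}{\beta-\bar E}\le\inf\operatorname{spec}T\le \bar E.\tag{8}$$

**Monotonicity.** Let $u$ be the ground state at radius $R$. It is even in $y$. Fix $0<y_0<\pi R$, and compare each point of the half-cylinder $y_0-\pi R<y<y_0$ with its mirror image under $y\mapsto2y_0-y$. The function $V$ is larger at the first point, because

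$$\cos\frac yR-\cos\frac{2y_0-y}R=2\sin\frac{y_0}R\,\sin\frac{y_0-y}R>0.$$

Assign the larger of the two values of $u$ to the first point and the smaller to its image. This polarization preserves the norm and the kinetic energy [13], and it does not decrease $\int Vu^2$. By uniqueness it leaves $u$ unchanged. Hence $\partial_yu(z,y_0)\le0$.

Now let $R'<R$. The restriction of $u$ to the strip $|y|<\pi R'$ is an admissible periodic trial function at radius $R'$. Green's formula on this strip gives

$$\int\Big(\tfrac12|\nabla u|^2-V_Ru^2\Big)=-E_B(R)\int u^2+\int u\,\partial_yu\,\big|_{y=\pi R'}\,dz .$$

The last term is nonpositive. Also $V_{R'}>V_R$ for $0<|y|\le\pi R'$, since the chord of a given arc shortens as the radius decreases. Therefore $E_B(R')>E_B(R)$.

Rescaling to the unit cylinder gives

$$RE_B=\sup_{\|u\|=1}\int\Big(V_{R=1}|u|^2-\frac{|\nabla u|^2}{2R}\Big),$$

which is nondecreasing in $R$. This completes Result 1.

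**Lower bound for $C\le1$.** Put $X=(y^2-p^2)/\rho^2\in[0,1]$. Then

$$W=\frac{(1-X)^{-1/2}-1}{\rho}\ge W_-:=\frac1\rho\Big(\frac X2+\frac{3X^2}8\Big).$$

We use $\psi$, restricted to $|y|<\pi R$, as a trial function. It satisfies

$$\tfrac12|\nabla\psi|^2-\psi^2/\rho+2\psi^2=(4-1/\rho)\psi^2,$$

and the right side integrates to zero over the plane. Outside the strip, $4-1/\rho\ge7/(8\rho)\ge W_-$. The form of $H+2$ on the trial function is therefore at most $-\langle W_-\rangle$. Its norm is at most one, so $E_B\ge2+\langle W_-\rangle$.

Let $X_0=C^2y^4/(12\rho^2)$. Taylor's inequality for the cosine gives $X\ge X_0(1-C^2y^2/30)$ for all $y$. Hence $X^2\ge2XX_0-X_0^2\ge X_0^2(1-C^2y^2/15)$, and

$$W_-\ge C^2W_1+C^4W_2-C^6\rho^5s^{10}/5760 .$$

The mean of $\rho^5s^{10}/5760$ is $63/2^{21}$. Since $41/393216-63/2^{21}>1/14000$, the left half of Eq. (3) follows.

**Upper bound for $C\le1$.** Define

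$$\chi(y)=\begin{cases}1,&C|y|\le2\pi/3,\\ \cos\big[\tfrac34(C|y|-2\pi/3)\big],&2\pi/3\le C|y|\le4\pi/3,\\0,&\text{otherwise.}\end{cases}$$

Then $\sum_n\chi(y-2\pi Rn)^2=1$. For every $\theta$, the map $u\mapsto\chi u$ is thus an isometry from functions on the cylinder to functions on the plane. On expanding $|\nabla(\chi u)|^2$, the cross terms cancel between translates. The form of $H$ at $u$ therefore equals the form of $H_0-Q$ at $\chi u$, where

$$Q=W\,1_{C|y|\le4\pi/3}+\tfrac9{32}C^2\,1_{2\pi/3\le C|y|\le4\pi/3}.$$

By the min–max principle, each level of $H$ is at least the corresponding level of $H_0-Q$.

Put $\eta=C|y|/2\le2\pi/3$. Convexity of $(1-X)^{-1/2}-1$ gives

$$W\le\frac{s^2}\rho\Big(\frac\eta{\sin\eta}-1\Big).$$

The Taylor coefficients of $\eta/\sin\eta$ are nonnegative, and its value at $2\pi/3$ is less than $2.4185$. Checking at this endpoint therefore gives $W\le0.3387\,C$ and $\eta/\sin\eta-1\le\eta^2/6+\eta^4/27$. Consequently $0\le Q\le0.62$ and

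$$Q\le C^2W_1+\frac{C^4\rho^3s^6}{432}+\frac{9C^2}{32}\,1_{\rho\ge2\pi R/3}.\tag{9}$$

In particular, for $R\ge1$ and every $\theta$, both $H_0-Q$ and $H$ have at most one level below $-0.85$.

For $R\ge1$,

$$\langle1_{\rho\ge2\pi R/3}\rangle=(1+8\pi R/3)\,e^{-8\pi R/3}\le0.00216\,C^2 .$$

The last two terms of Eq. (9) thus have means at most $0.000272\,C^4$ and $0.000608\,C^4$. The three terms have root mean squares at most $0.0134\,C^2$, $0.0013\,C^2$ and $0.0131\,C^2$. Applying Eq. (8) to $H_0-Q$, with $u=\psi$ and $c=-2$, we obtain

$$E_B\le2+\frac{C^2}{128}+\Big(0.00088+\frac{0.028^2}{1.15}\Big)C^4<2+\frac{C^2}{128}+\frac{C^4}{600}.$$

This proves Result 2. At $C=1$ it gives $2.00788\le E_B\le2.00948$. A variational calculation can only underestimate $E_B$, so the figure of 1% in [1,2] is too large by at least a factor of two.

**Complex curvature.** We turn to Result 3. Write $V=\rho^{-1}D(C\rho,s)^{-1/2}$, where

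$$D(\xi,s)=1-s^2+s^2\Big(\frac{\sin u}{u}\Big)^2,\qquad u=\frac{\xi s}2 .$$

We claim that

$$D(\xi,s)\ne0\quad\text{for complex }|\xi|<2\pi\text{ and }-1\le s\le1.\tag{10}$$

At a zero, $u\neq0$, the ratio $\sin u/u$ has zero real part, and

$$|u|^2+|\sin u|^2=|\xi|^2/4<\pi^2 .$$

By symmetry we may take $u=\alpha+i\beta$ with $0\le\alpha<\pi$ and $\beta\ge0$. The condition on the real part reads

$$\alpha\sin\alpha\cosh\beta+\beta\cos\alpha\sinh\beta=0 .$$

It forces $\alpha>\pi/2$. With $\delta=\pi-\alpha$, it gives $\alpha\tan\delta=\beta\tanh\beta\le\beta^2$. Since $|\sin u|^2=\sin^2\delta+\sinh^2\beta$,

$$|u|^2+|\sin u|^2\ge\alpha^2+\sin^2\delta+2\alpha\tan\delta\ge\alpha^2+\delta^2-\frac{\delta^4}3+2\alpha\delta+\frac{2\alpha\delta^3}3\ge\pi^2 .$$

This contradiction proves Eq. (10).

It suffices to prove Result 3 for $7\pi\le b<8\pi$. Choose

$$\kappa<2,\qquad \tau<\tau_1<2\pi,\qquad 2\kappa\tau=b .$$

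Then $\kappa>7/4$ and $\tau>7\pi/4$. From now on $K$ denotes constants that depend only on these choices.

By Eq. (10), $W$ is holomorphic in $\lambda=C^2$ for $|\lambda|\rho^2<4\pi^2$. It obeys $|W|\le K|\lambda|\rho$ for $|\lambda|\rho^2\le\tau_1^2$. On the plane, consider

$$H_a(\lambda)=H_0-W1_{\rho<a},\qquad|\lambda|\le(\tau_1/a)^2.\tag{11}$$

The perturbation has norm at most $K/a$. For $a$ above a fixed threshold $\bar a$, regular perturbation theory [12] gives a simple eigenvalue $-\mathcal E_a(\lambda)$, holomorphic on this disc. Its normalized eigenfunction $\phi_a$ can be chosen so that

$$|\mathcal E_a-2|+\|\phi_a-\psi\|\le K/a .$$

We need Agmon's estimate [14], uniformly in $a$ and $\lambda$. For $f=\kappa\min(\rho,n)$, the eigenvalue equation gives

$$\tfrac12\|\nabla(e^f\phi_a)\|^2+\int\Big[\operatorname{Re}(\mathcal E_a-W1_{\rho<a})-\frac1\rho-\tfrac12|\nabla f|^2\Big]|e^f\phi_a|^2=0 .$$

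If $\bar a$ is large, the bracket exceeds $(4-\kappa^2)/4$ outside a fixed disc. The integral over that disc is bounded, because the same identity with $f=0$ bounds $\phi_a$ in $H^1$. Letting $n\to\infty$ yields

$$\|e^{\kappa\rho}\phi_a\|+\|e^{\kappa\rho}\nabla\phi_a\|\le K.\tag{12}$$

Interior elliptic estimates [15] then give $|\phi_a|+|\nabla\phi_a|\le Ke^{-\kappa\rho}$ for $\rho\ge1$.

**The power series.** Let $a\le a'\le a+1$ and $|\lambda|\le(\tau_1/a')^2$. Pairing the two eigenvalue equations without complex conjugation gives

$$(\mathcal E_{a'}-\mathcal E_a)\int\phi_a\phi_{a'}=\int_{a<\rho<a'}W\phi_a\phi_{a'} .$$

The integral on the left is close to one. By Eq. (12), $|\mathcal E_{a'}-\mathcal E_a|\le Ke^{-2\kappa a'}$.

Take a grid $a_n=a_0+n$ with $\bar a\le a_0<\bar a+1$. Let $d_{n,k}$ be the coefficient of $\lambda^k$ in $\mathcal E_{a_n}-\mathcal E_{a_{n-1}}$, or in $\mathcal E_{a_0}$ when $n=0$. Cauchy's estimate gives

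$$|d_{n,k}|\le Ke^{-2\kappa a_n}(a_n/\tau_1)^{2k}.\tag{13}$$

Each Taylor coefficient of $\mathcal E_a$ therefore converges as $a\to\infty$. We define $e_k=\sum_nd_{n,k}$ to be this limit. It does not depend on the grid or on $b$. Comparison with an integral shows that

$$\sum_ne^{-2\kappa a_n}a_n^j\le K\,j!\,(2\kappa)^{-j},\tag{14}$$

so $|e_k|\le K(2k)!\,b^{-2k}$.

Now fix $a=\tau R$ and $\mathcal E=\mathcal E_a(C^2)$. Choose the grid so that $a=a_m$. Then

$$\mathcal E-\sum_{k\le N}e_kC^{2k}=\sum_{n\le m}\sum_{k>N}d_{n,k}C^{2k}-\sum_{n>m}\sum_{k\le N}d_{n,k}C^{2k}.$$

In both sums $(a_n/a)^{2k}\le(a_n/a)^{2N+2}$. By Eq. (13), each term is at most

$$Ke^{-2\kappa a_n}(a_n/a)^{2N+2}(\tau/\tau_1)^{2k}$$

in modulus. The sum over $k$ is geometric. Since $2\kappa a=bR$, Eq. (14) gives

$$\Big|\mathcal E-\sum_{k\le N}e_kC^{2k}\Big|\le K\frac{(2N+2)!}{(bR)^{2N+2}}.\tag{15}$$

**The first coefficients.** Let $G$ be the inverse of $H_0+2$ on the complement of $\psi$, extended by zero on $\psi$. It is bounded, so we may let $a\to\infty$ in the Rayleigh–Schrödinger formulas. This gives

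$$e_1=\langle W_1\rangle,\qquad e_2=\langle W_2\rangle+(W_1\psi,GW_1\psi).$$

Put $J_m=(\rho\psi e^{im\omega},G\rho\psi e^{im\omega})$. Since

$$W_1=\rho\Big(\frac1{64}-\frac{\cos2\omega}{48}+\frac{\cos4\omega}{192}\Big),$$

we have

$$e_2=\frac{41}{393216}+\frac{J_0}{4096}+\frac{J_2}{4608}+\frac{J_4}{73728}.\tag{16}$$

The identity $(H_0+2)\rho^2\psi e^{im\omega}=(4\rho-2+m^2/2)\psi e^{im\omega}$ gives $J_0=3/64$ and $J_2=3/32$.

For $m=4$ we use the Laguerre functions

$$u_n=(2\pi)^{-1/2}(4\rho)^4e^{-2\rho}L_n^{(8)}(4\rho)\,e^{4i\omega}.$$

They form an orthogonal basis of this angular sector for the weight $1/\rho$. They satisfy

$$(H_0+2)u_n=\frac{2n+8}\rho u_n,\qquad (u_n,\rho^{-1}u_n)=\frac{(n+8)!}{4\,n!},\qquad(u_n,\rho\psi e^{4i\omega})=45(n+1).$$

With $j=n+4$, it follows that

$$J_4=4050\sum_{j\ge4}\frac{j-3}{(j-2)(j-1)j^2(j+1)(j+2)(j+3)(j+4)} .$$

The summand equals

$$-\frac1{16j^2}+\frac1{2880}\sum_{i=-2}^4\frac{c_i}{j+i},\qquad (c_i)=(-2,48,165,-320,150,-48,7).$$

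Its sum is $17767/172800-\pi^2/96$. Substitution in Eq. (16) proves Eq. (5).

**Motion around the cylinder.** Let $\phi=\phi_a$, with $a=\tau R$ and $\lambda=C^2$. This function is real and even in $y$, and it solves the true equation for $\rho<a$. Multiply it by a smooth radial cutoff that falls from one to zero on $a-1\le\rho\le a$, and call the product $v$. Then

$$g=(-\tfrac12\Delta-V+\mathcal E)v$$

is supported in that annulus. By Eq. (12), $\|g\|\le Ke^{-bR/2}$.

Let $v_n$ and $g_n$ be the translates of $v$ and $g$ by $2\pi Rn$ in $y$. The function $U=\sum_ne^{in\theta}v_n$ lies in the domain of $H$. Only neighboring translates overlap, because $a<2\pi R$. By Eq. (12),

$$\|U\|^2=1+O(e^{-bR/2}),\qquad\|(H+\mathcal E)U\|^2=O(e^{-bR}),$$

$$(U,(H+\mathcal E)U)=\int vg+2\cos\theta\int v_1g,\qquad\int vg=O(e^{-bR}).$$

Reflection in the line $y=\pi R$ exchanges $v$ and $v_1$. Green's formula on the half-plane $y>\pi R$ therefore gives

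$$\int_{y>\pi R}(v_1g-vg_1)=-t_0,\qquad t_0:=-\int v\,\partial_yv\,\big|_{y=\pi R}\,dz .\tag{17}$$

The same reflection gives $\int_{y>\pi R}vg_1=\int_{y<\pi R}v_1g$. This integral is $O(e^{-bR})$, because there the support of $g$ lies at distance at least $a-1$ from the center of $v_1$. Thus $\int v_1g=-t_0+O(e^{-bR})$, and in particular $t_0=O(e^{-bR/2})$.

Now apply Eq. (8) to $H$, with $c=-\mathcal E$ and the gap found after Eq. (9). Uniformly in $\theta$,

$$E_B(R,\theta)=\mathcal E+2t_0\cos\theta+O(e^{-bR}).\tag{18}$$

Taking $\theta=0$ and $\theta=\pi$ shows that $t=t_0+O(e^{-bR})$. Also $e^{-bR}\le n!/(bR)^n$ for every $n$. Equations (15) and (18) therefore prove Eq. (4).

**The wave function on the far side.** To evaluate $t_0$ we need $\phi$ with a small relative error. Introduce the scaled variables $(Z,Y)=(z,y)/R$ and $r=\rho/R$. In these variables, define $S_0$ and $S_1$ by

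$$2\partial_rS_0=\frac{D(r,s)^{-1/2}-1}{r},\qquad2\partial_rS_1=\tfrac12\big(\Delta S_0+|\nabla S_0|^2\big)-\frac1{128},\tag{19}$$

with both functions zero at $r=0$. The ratios $S_0/r^2$ and $S_1/r$ are smooth functions of $(r,\omega)$ for $0\le r\le\tau$. Hence $\nabla S_1=O(1)$ and $\Delta S_1=O(1/r)$.

Write $\phi=\psi e^Sh$ with $S=S_0+S_1/R$. In the original variables, for $1<\rho<a$,

$$\mathcal Lh:=-\tfrac12\Delta h+(2\hat\rho-\nabla S)\cdot\nabla h+qh=0,$$

$$q=-\tfrac12(\Delta S+|\nabla S|^2)+2\partial_\rho S-W+\mathcal E-2 .$$

Equation (19) cancels the terms of order $R^{-1}$ and $R^{-2}$ in $q$. Using Eq. (15) with $N=1$, we get

$$|q|\le KR^{-2}/\rho,\qquad|\nabla S|\le K/R .$$

For large $R$ it follows that $\mathcal L(1+\ln\rho)\ge1/\rho$ and $\mathcal Le^\rho\ge e^\rho/2$. The second inequality shows that $\mathcal L$ obeys the maximum principle on the annulus.

On the outer circle, $|h|\le Ke^{(2-\kappa)a}$. For the inner circle, note that $\|W1_{\rho<a}\psi\|=O(R^{-2})$, so the spectral gap gives $\|\phi-\psi\|=O(R^{-2})$. Interior estimates then give $h=1+O(R^{-2})$ at $\rho=1$. Since $\mathcal L(h-1)=-q$, the maximum principle yields

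$$|h-1|\le K\big[R^{-2}(1+\ln\rho)+e^{\rho-(\kappa-1)a}\big].$$

Here $(\kappa-1)\tau>21\pi/16>4.1$. Using interior estimates once more, we obtain

$$|h-1|+|\nabla h|=O(R^{-2}\ln R)\qquad\text{for }y=\pi R,\ \rho\le4R.\tag{20}$$

The rest of the line contributes $O(Re^{-14R})$ to Eq. (17), which is negligible beside $e^{-4\pi R}$.

**The tunnelling amplitude.** By Eqs. (17) and (20), with relative error $O(R^{-2}\ln R)$,

$$t_0\simeq\frac{16R}\pi\int_{r\le4}\frac\pi r\,e^{-4Rr}\,e^{2S_0+2S_1/R}\Big(1-\frac{r\,\partial_YS_0}{2\pi R}\Big)dZ,\qquad Y=\pi.\tag{21}$$

Laplace's method applies at $Z=0$. The weight $(\pi/r)e^{-4Rr}$ has integral

$$\frac{\pi}{\sqrt{2R}}\,e^{-4\pi R}\Big[1-\frac1{32\pi R}+O(R^{-2})\Big].$$

The mean of $Z^2$ under this weight is $\pi/(4R)+O(R^{-2})$.

Put $\ell=2\sin(Y/2)$, $\sigma(Y)=S_0(0,Y)$ and $A(Y)=\partial_Z^2S_0(0,Y)$. Expanding Eq. (19) about the axis $Z=0$ gives

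$$\sigma'=\frac12\Big(\frac1\ell-\frac1Y\Big),\qquad(Y^2A)'=\frac12\Big(\frac1\ell-\frac{Y^2}{\ell^3}\Big),$$

$$2S_1(0,\pi)=\frac12\int_0^\pi(A+\sigma''+\sigma'^2)\,dY-\frac\pi{128}.$$

The first relation gives $e^{2\sigma(\pi)}=4/\pi$, which fixes the leading factor in Eq. (6). The relative correction of order $1/R$ in Eq. (21) has the coefficient

$$-\gamma=-\frac1{32\pi}+\frac\pi4A(\pi)-\frac12\sigma'(\pi)+2S_1(0,\pi)=-\frac1{32\pi}-\frac\pi{128}+I .$$

After an integration by parts, with $M=Y(2\pi-Y)$,

$$I=\int_0^\pi\Big[\Big(\frac1{2Y}-\frac1{4\pi}\Big)(Y^2A)'+\frac{\sigma'^2}2\Big]dY=\frac18\int_0^\pi\Big[\frac1{\ell^2}+\frac1{Y^2}-\frac1{\pi\ell}-\frac M{\pi\ell^3}\Big]dY .$$

The identity $\ell^{-3}=\frac12(1/\ell)''+1/(8\ell)$ turns this into

$$I=-\frac1{16}\Big[\cot\frac Y2+\frac2Y+\frac{M(1/\ell)'-M'/\ell}\pi\Big]_{0}^{\pi}-\frac1{64\pi}\int_0^\pi\frac M\ell\,dY .$$

The bracket equals $2/\pi$ at $Y=\pi$ and tends to $3/\pi$ as $Y\to0$. The sine series of $x(\pi-x)$ gives

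$$\int_0^\pi\frac M\ell\,dY=2\int_0^\pi\frac{x(\pi-x)}{\sin x}\,dx=14\zeta(3).$$

Hence $I=[2-7\zeta(3)]/(32\pi)$. This proves Eq. (6) and completes Result 3.

## III. Donors on nanotubes

In the isotropic effective mass model, a donor is described by Eq. (1) with $a_0=0.529\,\text{Å}\times\varepsilon m_e/m^*$, where $\varepsilon$ is the dielectric constant. For the parameters of [1], $R=6.8$ Å and $\varepsilon=3$, this gives $C\approx0.233\,m_e/m^*$. Within the model, Result 2 applies whenever $m^*\ge0.24\,m_e$. The planar binding energy is then correct to better than 0.5%.

An axial magnetic flux $\Phi$ enters through $\theta=2\pi\Phi/\Phi_0$, where $\Phi_0$ is the flux quantum. By Result 3, the ground state energy of a donor on a wide tube oscillates as $-2t\cos\theta$. All higher harmonics together are $O(e^{-bR})$ for every $b<8\pi$. The peak-to-peak amplitude is

$$4t=\frac{128\sqrt2}{\pi\sqrt C}\,e^{-4\pi/C}\big[1-\gamma C+O(C^2\ln C)\big].$$

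Its prefactor contains the enhancement $e^{2\sigma(\pi)}=4/\pi$, which is the ratio of half the circumference to the diameter divided by $\pi^2/8$. Overlapping unperturbed planar orbitals in Eq. (17) would miss this factor.

The two explicit terms of Eq. (6) give $2t\approx9\times10^{-5}$ at $C=1$ and $2t\approx0.031$ at $C=2$. At the second point the tunnelling term has caught up with $C^2/128$. This suggests that motion around the circumference ends the planar regime near $C=2$. The comparison is only indicative, since the constants in Result 3 have not been made explicit.

## IV. Summary

The binding energy of the Coulomb problem on a cylinder increases strictly with curvature. For $C\le1$ it lies within $C^4/600$ of the first-order value. At small curvature it is the sum of a truncated power series and a tunnelling term, with an error $O(e^{-b/C})$ for every $b<8\pi$. We have found the series through $C^4$, and the tunnelling amplitude with its first correction, in closed form. We have not shown that the series diverges or that the constant $8\pi$ is optimal. For the asymptotics at high curvature we refer to [4,5].
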